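\documentclass[twoside,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage{amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{contribution}{Contribution}

\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\eps{\varepsilon}
\def\risk{{\sf risk}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Global Optimization of a Noisy Function of Unknown Smoothness:\\
Minimaxity, Adaptation, and Its Exact Price}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the search for the global maximum of a function from $n$ noisy evaluations chosen sequentially. When the smoothness at the maximum and the near-optimality dimension $D$ are known, we show that a recursive refinement which keeps a fixed number of cells attains the minimax simple regret $n^{-1/(2+D)}$. When they are unknown, the best available guarantee is $(\log^2 n/n)^{1/(2+D)}$, and it has been open whether any loss is necessary. We determine the loss up to constants. Adaptation is free when $D=0$. It costs a factor $\log n$ in sample size when $D>0$ and the volume of the near-optimal sets decays polynomially. It costs a factor $\log\log n$ when nothing is assumed about that volume. One procedure, which runs in linear time and uses none of the parameters, attains all three rates, and we prove matching lower bounds.
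\end{abstract}

\section{Introduction}
\label{sec:intro}

A function $f$ on $\cX=[0,1]^d$ can be observed only through noisy evaluations. At each time $t=1,\dots,n$, a procedure chooses a point $X_t$, using the past and possibly some external randomness, and observes $Y_t=f(X_t)+\xi_t$. It then names a point $\hat x$. Its risk, also called the expected simple regret, is
\[
\risk_n(f):=\E_f[f^*-f(\hat x)],\qquad f^*:=\max_{\cX} f .
\]
The problem goes back to \cite{kw}, who considered functions with a single peak. Its global version is studied under the names of continuum-armed and $\cX$-armed bandits \citep{kleinberg,aos,ksu,hoo}. The procedures in these papers need to know how smooth $f$ is near its maximum, and a long line of later work removes that requirement at the cost of logarithmic factors. We determine how much of this cost is unavoidable.

Our starting point is the work of \cite{aqz} on estimating the mode of a density. They refine a histogram recursively, keep a fixed number of bins at each scale, and never try to identify the correct scale. The error probabilities at the coarser scales are summable, and refining past the correct scale does no harm. As a result, they adapt to an unknown exponent with no logarithmic loss. We carry this idea over to sequential designs, where the scales compete for one budget, and to functions whose near-optimal sets can be large and scattered.

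\subsection{Working assumptions}
\label{sec:setting}

The errors $\xi_t$ are iid standard normal, although the upper bounds use only that they are centered and sub-Gaussian with variance proxy $1$. For $\alpha>0$, $\beta\ge0$ and $L\ge1$, let $\cF(\alpha,\beta,L)$ be the class of measurable functions $f:\cX\to[0,1]$ having a maximizer $x^*$ such that
\begin{align}
f(x)&\ge f^*-L\|x-x^*\|^\alpha &&\text{for all } x\in\cX, \label{smooth}\\
\vol\{x: f(x)\ge f^*-\eps\}&\le L\eps^\beta &&\text{for all } \eps>0. \label{margin}
\end{align}
The margin condition \eqref{margin} is void when $\beta=0$. The two conditions force $\alpha\beta\le d$, which we assume throughout. The \emph{near-optimality dimension} is
\[
D:=d/\alpha-\beta\ \ge 0 .
\]
A function that decays like $\|x-x^*\|^\alpha$ around $x^*$ and stays away from $f^*$ elsewhere, as in \cite{aqz}, has $D=0$. Appendix~\ref{sec:ext} shows that our results also hold under the assumptions of \cite{poo}, which are stated for a general hierarchy of partitions.

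\subsection{Convergence rates}

With known parameters, the algorithms of \cite{hoo} and \cite{hct} have risk of order $(\log n/n)^{1/(2+D)}$; see also \cite{poo} and \cite{skv}. Lower bounds of order $n^{-1/(2+D)}$ are available \citep{aos,lc}. When $\beta=0$, the logarithm can be removed by running a minimax finite-armed policy \citep{moss} on a grid. For smoother functions, \cite{wbs} give local minimax rates up to logarithmic factors.

\begin{contribution}
We attain the rate $n^{-1/(2+D)}$, with no logarithmic factor, for all values of $\alpha$ and $\beta$. The method has one essential tuning parameter, the number of cells that it keeps.
\end{contribution}

\subsection{Parameter tuning}

\cite{soo} introduced a method for noiseless evaluations that does not need the smoothness. Its noisy version \citep{stosoo} has risk $O(\log^2 n/\sqrt n)$ when $D=0$, and \cite{bull} also obtains the square-root rate up to logarithms under related conditions. For general $D$, the algorithm POO of \cite{poo} runs many instances of a non-adaptive method in parallel and has risk
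\begin{equation}
\label{poo}
O\big((\log^2 n/n)^{1/(2+D)}\big).
\end{equation}
\cite{skv} obtain the same rate with other base methods. \cite{lc} and \cite{bgv} also adapt up to polylogarithmic factors. The latter adapt to the noise level as well, which we do not attempt. To our knowledge, \eqref{poo} is the best rate known under these assumptions.

\begin{contribution}
We give one procedure, which depends only on $n$ and $d$ and runs in linear time, that attains the rates in the last column of Table~\ref{tab}. It improves on \eqref{poo} in every case.
\end{contribution}

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
 & Known parameters & Unknown: bound \eqref{poo} & Unknown: exact rate\\
\midrule
$D=0$ & $n^{-1/2}$ & $(\log^2 n/n)^{1/2}$ & $n^{-1/2}$\\
$D>0$, $\beta>0$ & $n^{-1/(2+D)}$ & $(\log^2 n/n)^{1/(2+D)}$ & $(\log n/n)^{1/(2+D)}$\\
$\beta=0$ & $n^{-\alpha/(2\alpha+d)}$ & $(\log^2 n/n)^{\alpha/(2\alpha+d)}$ & $(\log\log n/n)^{\alpha/(2\alpha+d)}$\\
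\bottomrule
\end{tabular}
\caption{\small Orders of magnitude of the risk.}
\label{tab}
\end{table}

Several ingredients are borrowed. Besides \cite{aqz}, localization by repeated bisection is used by \cite{ccz} for univariate convex functions. Running several instances and comparing their outputs is the strategy of \cite{poo} and \cite{skv}. Tournaments with increasingly accurate rounds are due to \cite{frpu}, and are close to the median elimination of \cite{emm}. Screening by a first round of uniform sampling is the principle of distilled sensing \citep{hcn}.

\subsection{The price of adaptation}

For cumulative regret, adapting to the smoothness has a polynomial cost \citep{lc,hadiji}. For simple regret, we know of no lower bound showing that it has any cost.

\begin{contribution}
We prove that the factors $\log n$ and $\log\log n$ in Table~\ref{tab} are necessary as soon as $\alpha$ ranges over an interval, even if $\beta$ and $L$ are known.
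\end{contribution}

The first bound divides the budget among disjoint regions, in the spirit of the bound of \cite{cl} for best-arm identification. The second averages likelihood ratios over scales, as is done in adaptive testing \citep{spok}. A stopping time and a maximal inequality make that argument work for sequential designs.

\subsection{Content}

Section~\ref{sec:known} treats known parameters. It introduces the refinement method, bounds its risk, and gives the matching lower bound. Section~\ref{sec:unknown} treats unknown parameters, with the adaptive procedure first and the two lower bounds second. Appendix~\ref{sec:tour} analyzes the tournaments used as subroutines. Appendix~\ref{sec:ext} covers general partitions and higher-order smoothness.

\subsection{Notation}

The norm $\|\cdot\|$ is the supnorm, and $b:=2^d$. The \emph{cells of depth $k$} are the $b^k$ dyadic cubes of side $2^{-k}$ that partition $\cX$. The \emph{gap} of a point is $g(x):=f^*-f(x)$, and the gap $g(Q)$ of a cell is the average of $g$ over $Q$. To \emph{query a cell} is to evaluate $f$ at a fresh uniform point of that cell. The response has mean $f^*-g(Q)$ and is sub-Gaussian with variance proxy $5/4$. The constants $A,A_0,A_1$, and those implied by $\lesssim$ and $\asymp$, depend only on $d,\alpha,\beta,L$ unless stated otherwise.

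Let $Q_k^*$ be the cell of depth $k$ that contains $x^*$. For $f\in\cF(\alpha,\beta,L)$,
\begin{align}
g(Q_k^*)&\le\gamma_k:=\min(1,L2^{-k\alpha}), \label{c1}\\
\#\{Q \text{ of depth } k: g(Q)\le\eps\}&\le 2L(2\eps)^\beta b^k. \label{c2}
\end{align}
The first bound follows from \eqref{smooth}. The second follows from \eqref{margin}, because a cell with $g(Q)\le\eps$ has $g\le2\eps$ on at least half of its volume.

\section{Known behavior near the maximum: single-width approach}
\label{sec:known}

In this section $\alpha$, $\beta$ and $L$ are given. They are used only to set the number of cells that the method keeps, which we call its \emph{width}.

\subsection{Method}

We first describe two ways of choosing among finitely many cells or points. In a \emph{duel of length $t$}, two contestants are queried $t$ times each, and the larger average wins. Ties, and duels of length $0$, are settled arbitrarily.
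\begin{itemize}
\item A \emph{knockout with parameter $t$} pairs off the contestants along a fixed bracket, with one bye when their number is odd, until one remains. Duels in round $s$ have length $ts^3$.
\item A \emph{ladder} on a list $z_1,\dots,z_P$ starts with $z_P$ as the holder. For $p=P-1,\dots,1$, the holder meets $z_p$ in a duel of length $\lfloor n/(8p^2)\rfloor$, and the winner becomes the holder.
\end{itemize}

\begin{lemma}
\label{lem:tour}
(i) A knockout with parameter $t$ on a set $\cA$ uses at most $104|\cA|t$ queries. The expected gap of its winner is at most $\min_{Q\in\cA}g(Q)+6/\sqrt t$.

(ii) A ladder uses at most $n/2$ queries. Suppose that the list is random and that, for some $u>0$ and fixed positions $p_1,\dots,p_R$, the events $\{g(z_{p_r})\le ru\}$ are independent and have probability at least $1/2$. Then the expected gap of the final holder is at most
\[
4u+2^{-R}+\frac{8}{\sqrt n}\sum_{r=1}^R2^{1-r}p_r^2 .
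\]
\end{lemma}

The proof is in Appendix~\ref{sec:tour}. The method itself is Algorithm~\ref{alg:beam}. It must repeatedly choose between looking at smaller cells and measuring the current cells more accurately. It decides by counting the cells that are still competitive. If there are at most $M$, it splits them, and otherwise it doubles the number of queries per cell. The tolerance is
\begin{equation}
\label{tol}
\eps(t):=\kappa\, m\,t^{-3/2},\qquad \kappa:=108\,b .
\end{equation}
It is chosen so that the probability of an error in a step is at most proportional to the share of the budget spent in that step. The error probabilities then sum to a constant, however many steps there are.

\begin{algorithm}[ht]
\caption{Single-width Refinement}
\label{alg:beam}
\begin{algorithmic}
\STATE {\bf Input:} integers $M\ge1$ (the width) and $m\ge1$ (the budget per cell)
\STATE {\bf Initialize} $\cA\gets\{\cX\}$, $k\gets0$, $t\gets1$, ${\sf clock}\gets m$
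\STATE {\bf While} $t\le{\sf clock}$
\STATE \quad ${\sf clock}\gets{\sf clock}-t$
\STATE \quad Let $C$ be the winner of a knockout on $\cA$ with parameter $t$
\STATE \quad Query each $Q\in\cA$ another $t$ times, and let $\bar Y_Q$ be the average of these new responses
\STATE \quad $\cS\gets\{Q\in\cA:\bar Y_Q\ge\bar Y_C-\eps(t)\}$
\STATE \quad {\bf If} $|\cS|\le M$ {\bf then} $\cA\gets\{\text{children of the cells in }\cS\}$ and $k\gets k+1$; {\bf else} $t\gets2t$
\STATE {\bf EndWhile}
\STATE {\bf Return} a uniform point of the winner of a knockout on $\cA$ with parameter $m$
\end{algorithmic}
\end{algorithm}

We always have $1\le|\cA|\le bM$, and the values of $t$ over the executed steps sum to at most $m$. The algorithm therefore uses at most $209\,bMm$ queries.

\begin{theorem}
\label{thm:beam}
Let $f\in\cF(\alpha,\beta,L)$ and $A_0:=4L\,13^\beta(2L)^{d/\alpha}$. If $M\ge A_0m^{D/2}$, then with probability at least $1/2$ the point returned by Algorithm~\ref{alg:beam} has gap at most $A/\sqrt m$. The constant $A$ is bounded over compact sets of parameters.
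\end{theorem}

\begin{proof}
In a given step, write $\eps=\eps(t)$ and $Z_Q:=\bar Y_Q-(f^*-g(Q))$.

{\em The good event.}
Call the step good if the following hold:
\begin{enumerate}
\item[(a)] $g(C)\le\min_{Q\in\cA}g(Q)+\eps/4$;
\item[(b)] $|Z_C|\le\eps/4$, and $|Z_{Q_k^*}|\le\eps/4$ if $Q_k^*\in\cA$;
\item[(c)] at most $M/2$ cells of $\cA$ have $Z_Q>\eps/4$.
\end{enumerate}
Condition on the past. By Lemma~\ref{lem:tour}(i) and Markov's inequality, (a) fails with probability at most $24/(\eps\sqrt t)$. The $Z_Q$ are independent of $C$ and satisfy $\E|Z_Q|\le\sqrt{5/(4t)}$, so each exceeds $\eps/4$ in absolute value with probability at most $5/(\eps\sqrt t)$. Hence (b) fails with probability at most $10/(\eps\sqrt t)$. Since $|\cA|\le bM$, Markov's inequality shows that (c) fails with probability at most $10b/(\eps\sqrt t)$. As $b\ge2$, the total is at most
\[
\frac{27b}{\eps\sqrt t}=\frac{t}{4m}.
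\]
The values of $t$ sum to at most $m$, so all steps are good with probability at least $3/4$. We work on this event.

{\em The maximizer is never discarded.}
We show by induction that every state $(\cA,k,t)$ reached by the algorithm, including the last one, satisfies
\begin{equation}
\label{inv}
Q_k^*\in\cA,\qquad\text{and}\qquad t=1\ \text{ or }\ Mb^{-k}\le4L\,(13\,\eps(t))^\beta .
\end{equation}
This holds initially. Suppose that it holds at the start of an executed step, so that $t\le m$ and $\eps\ge m^{-1/2}$. We first check that
\begin{equation}
\label{gam}
\gamma_k\le\eps/2 .
\end{equation}
If $t=1$, this is true because $\eps=\kappa m\ge2$. Otherwise we use \eqref{inv}, together with $M\ge A_0m^{D/2}\ge A_0\eps^{-D}$ and $\beta+D=d/\alpha$, to get
\[
2^{-k\alpha}=(b^{-k})^{\alpha/d}\le\big(4L\,13^\beta\eps^{\beta+D}/A_0\big)^{\alpha/d}=\eps/(2L).
\]
By \eqref{c1}, \eqref{gam} and (b), we have $\bar Y_{Q_k^*}\ge f^*-3\eps/4$ and $\bar Y_C\le f^*+\eps/4$. Thus $Q_k^*\in\cS$.

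If $|\cS|\le M$, then $Q_{k+1}^*$ belongs to the new $\cA$. The second part of \eqref{inv} persists, since $k$ increases and $t$ is unchanged.

If $|\cS|>M$, then $\cA$ is unchanged. By (c), more than $M/2$ cells $Q\in\cS$ have $Z_Q\le\eps/4$. For each of them, by (b), (a) and \eqref{gam},
\[
g(Q)\le f^*-\bar Y_C+\tfrac54\eps\le g(C)+\tfrac32\eps\le\gamma_k+\tfrac74\eps\le\tfrac94\eps .
\]
So \eqref{c2} gives $Mb^{-k}\le4L(\tfrac92\eps(t))^\beta\le4L(13\,\eps(2t))^\beta$, which is \eqref{inv} for the new state.

{\em The final cells are small.}
Let $K$ be the final depth. For $k\le K$, let $t_k$ be the largest value taken by $t$ at depth $k$, the last state included. The values of $t$ over all states sum to more than $m$, because the loop has stopped. At a given depth they are distinct powers of $2$. Therefore $2\sum_{k\le K}t_k>m$. Since $\sum_{s\ge0}(s+1)^{-2}<2$, there is $s\in\{0,\dots,K\}$ such that
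\[
t_{K-s}>\frac{m}{4(s+1)^2}.
\]
If $t_{K-s}=1$, then $K+1>\sqrt m/2$, and so $2^{-K\alpha}\lesssim m^{-1/2}$. Otherwise \eqref{inv} applies at depth $K-s$, with $\eps(t_{K-s})\le8\kappa(s+1)^3m^{-1/2}$, and gives
\[
b^{-K}\le\frac{4L}{M}\,b^{-s}\big(104\,\kappa(s+1)^3\big)^\beta m^{-\beta/2}\lesssim m^{-(\beta+D)/2}=m^{-d/(2\alpha)} .
\]
In both cases $\gamma_K\lesssim m^{-1/2}$.

Finally, the last set $\cA$ contains $Q_K^*$. By Lemma~\ref{lem:tour}(i) and Markov's inequality, the returned point has gap at most $3(\gamma_K+6/\sqrt m)$ with conditional probability at least $2/3$. The overall probability is at least $\frac34\cdot\frac23=\frac12$.
\end{proof}

\begin{corollary}
\label{cor:known}
When $\alpha,\beta,L$ are known, there is a procedure with $\risk_n(f)\le An^{-1/(2+D)}$ for all $f\in\cF(\alpha,\beta,L)$.
\end{corollary}

\begin{proof}
Since the risk is at most $1$, we may take $n$ large. Let $M=\lceil A_0n^{D/(2+D)}\rceil$ and $R=\lceil\log_2n\rceil$. For $r=1,\dots,R$, run Algorithm~\ref{alg:beam} with $m_r=\lfloor n/(836\,bMr^2)\rfloor$, and then run a ladder on the outputs. This takes at most $n$ queries. We have $m_r\le n^{2/(2+D)}$, so Theorem~\ref{thm:beam} applies, and $m_r^{-1/2}\lesssim rn^{-1/(2+D)}$. Now use Lemma~\ref{lem:tour}(ii) with $p_r=r$.
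\end{proof}

\subsection{Information bound}

The rate in Corollary~\ref{cor:known} cannot be improved. This is essentially known \citep{aos,lc}. We give a proof because Section~\ref{sec:unknown} needs a version that counts only the queries made in a particular region.

For $\beta>0$, let $\theta:=d/\beta$ and
\[
f_0(x):=\tfrac12\big(1-\|x/2\|^\theta\big),\qquad S(\Delta):=[a/2,a)^d\quad\text{where } a=(2\Delta)^{1/\theta}.
\]
For $\beta=0$, let $f_0\equiv1/2$ and $S(\Delta):=\cX$. Neither $f_0$ nor $S(\Delta)$ depends on $\alpha$.

\begin{lemma}
\label{lem:lower}
Suppose that $D>0$ and $L\ge2^{d+\beta+1}$. There is a constant $A_1$, bounded when $\alpha$ ranges over a compact set on which $D>0$, with the following property. Let $\Delta\le1/A_1$, and consider a procedure whose expected number of queries in $S(\Delta)$ under $f_0$ is at most $\Delta^{-(2+D)}/A_1$. Then $\risk_n(f)\ge\Delta/2$ for some $f\in\cF(\alpha,\beta,L)$.
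\end{lemma}

\begin{proof}
{\em The alternatives.}
Suppose that $\beta>0$. For later use we allow any $\alpha\le\theta$, $a\le1$ and $0<\Delta\le a^\theta/2$. For $z\in[0,a]^d$, define
\begin{equation}
\label{alt}
f_z(x):=\max\big\{f_0(x),\ \tfrac12+\Delta-\|x-z\|^\alpha\big\}.
\end{equation}
This function takes values in $[0,1]$, is maximized at $z$, and satisfies \eqref{smooth} with constant $1$. Its $\eps$-optimal set is contained in
\begin{equation}
\label{two}
\{\|x-z\|\le\eps^{1/\alpha}\}\cup\{\|x\|\le2(2\eps)^{1/\theta}\},
\end{equation}
which has volume at most $2^{d+\beta+1}\eps^\beta$ in $\cX$ when $\eps\le1$. Hence $f_z\in\cF(\alpha,\beta,L)$. Since $\|x/2\|\le\max(a,\|x-z\|)$, we have $\|x/2\|^\theta\le a^\theta+\|x-z\|^\alpha$, and therefore
\begin{equation}
\label{diff}
0\le f_z(x)-f_0(x)\le\big(a^\theta-\tfrac12\|x-z\|^\alpha\big)_+ .
\end{equation}
Now take $a^\theta=2\Delta$. Then $f_z-f_0$ is at most $2\Delta$, and it vanishes outside the open ball of center $z$ and radius $h:=(4\Delta)^{1/\alpha}$. Outside that ball, the gap of $f_z$ is at least $\Delta$. When $\beta=0$, the same conclusions are immediate for the functions \eqref{alt} with $z\in\cX$.

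{\em Choosing one of them.}
The cube $S(\Delta)$ has volume of order $\Delta^\beta$. For $\Delta$ small, it thus contains $q$ disjoint open balls of radius $h$, with $q\gtrsim\Delta^{-D}$ and $q\ge10$. Let $\nu$ be the expected number of queries in $S(\Delta)$ under $f_0$. Under $f_0$, at least half of the balls receive at most $2\nu/q$ queries in expectation, and at most four contain $\hat x$ with probability $1/4$ or more. Choose a ball $B$ of the first kind and not of the second, and let $z$ be its center.

By the chain rule, the Kullback--Leibler divergence from the law of the experiment under $f_0$ to its law under $f_z$ is at most $\frac12(2\Delta)^2\cdot2\nu/q\lesssim\nu\Delta^{2+D}$. This is at most $1/8$ if $A_1$ is large enough. Pinsker's inequality then gives $\P_{f_z}(\hat x\in B)\le1/2$, so that $\risk_n(f_z)\ge\Delta/2$.
\end{proof}

\begin{theorem}
\label{thm:known_lower}
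If $L\ge2^{d+\beta+1}$, every procedure has $\sup_{f\in\cF(\alpha,\beta,L)}\risk_n(f)\ge n^{-1/(2+D)}/A$.
\end{theorem}

\begin{proof}
If $D>0$, apply Lemma~\ref{lem:lower} with $\Delta$ a small multiple of $n^{-1/(2+D)}$. If $D=0$, so that $\alpha=\theta$, use \eqref{alt} with $a^\alpha=n^{-1/2}$, $\Delta=(a/2)^\alpha/2$, and the two centers $z=0$ and $z=(a,\dots,a)$. By \eqref{diff}, the two functions differ by at most $n^{-1/2}$. The divergence between the two laws is then at most $1/2$, and so is their total variation distance. No point has gap less than $\Delta$ for both functions, so one of the two risks is at least $\Delta/4$.
\end{proof}

\section{Unknown behavior near the maximum: multi-width approach}
\label{sec:unknown}

The parameters enter Algorithm~\ref{alg:beam} only through the requirement $M\ge A_0m^{D/2}$. When $D=0$, a constant width is enough, so we can afford to give small widths a constant share of the budget. When $D>0$, the right width is an unknown power of $n$, and there are about $\log n$ candidates. When $\beta=0$, these candidates can share most of their queries. This accounts for the three rates in Table~\ref{tab}.

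\subsection{Method}

The sharing is done by Algorithm~\ref{alg:hist}. It builds histograms at all scales from a single sample, and follows up on only a small fraction of the cells at each scale. Algorithm~\ref{alg:main} is the complete procedure.

\begin{algorithm}[ht]
\caption{Multi-scale Screening}
\label{alg:hist}
\begin{algorithmic}
\STATE {\bf Input:} an integer $N$; set $K:=\lfloor\log_bN\rfloor$, and return nothing if $N<b$
\STATE {\bf Query} each cell of depth $K$ once
\STATE {\bf For} $k=1,\dots,K$
\STATE \quad For each cell $Q$ of depth $k$, let $\bar Y_Q$ be the average of the $b^{K-k}$ initial responses in $Q$
\STATE \quad Let $\cS_k$ consist of the $\lceil b^k/K\rceil$ cells of depth $k$ with the largest averages
\STATE \quad Let $z_k$ be a uniform point of the winner of a knockout on $\cS_k$ with parameter $b^{K-k}$
\STATE {\bf EndFor}
\STATE {\bf Return} $z_1,\dots,z_K$
\end{algorithmic}
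\end{algorithm}

\begin{algorithm}[ht]
\caption{Multi-width Refinement}
\label{alg:main}
\begin{algorithmic}
\STATE {\bf Input:} the budget $n$; set $R:=\lceil\log_2n\rceil$, $c:=1/(3000\,b)$ and $w_j:=(j+1)^{-2}+1/R$
\STATE {\bf For} $j=0,\dots,R-1$ and $r=1,\dots,R$, run Algorithm~\ref{alg:beam} with $M=2^j$ and
\STATE \quad $m=m_{j,r}:=\lfloor cnw_j/(2^jr^2)\rfloor$, taking an arbitrary point as output if $m_{j,r}=0$
\STATE {\bf For} $r=1,\dots,R$, run Algorithm~\ref{alg:hist} with $N=N_r:=\lfloor cn/r^2\rfloor$
\STATE {\bf List} the outputs of Algorithm~\ref{alg:beam} by increasing $j+r$, followed by those of Algorithm~\ref{alg:hist}
\STATE {\bf Return} the final holder of a ladder on this list
\end{algorithmic}
\end{algorithm}

\begin{proposition}
Algorithm~\ref{alg:main} uses at most $n$ queries. For fixed $d$, it uses $O(n)$ arithmetic operations.
\end{proposition}

\begin{proof}
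In Algorithm~\ref{alg:hist}, either $|\cS_k|=1$ and the knockout is free, or $|\cS_k|\le2b^k/K$ and it costs at most $208N/K$. That algorithm thus uses at most $209N$ queries. Since $\sum_jw_j<3$ and $\sum_rr^{-2}<2$, all the runs together use at most $(1254\,b+418)\,cn\le n/2$ queries. The ladder uses at most $n/2$ more.

Algorithm~\ref{alg:beam} and the tournaments perform $O(1)$ operations per query. In Algorithm~\ref{alg:hist}, computing the averages from the bottom up and selecting the sets $\cS_k$ takes $O(\sum_{k\le K}b^k)=O(N)$ operations.
\end{proof}

\begin{theorem}
\label{thm:main}
For all $n\ge16$ and all $f\in\cF(\alpha,\beta,L)$, Algorithm~\ref{alg:main} satisfies
\begin{enumerate}
\item[(i)] $\risk_n(f)\le A\,n^{-1/2}$ if $D=0$;
\item[(ii)] $\risk_n(f)\le A\,(\log n/n)^{1/(2+D)}$ if $D>0$;
\item[(iii)] $\risk_n(f)\le A\,(\log\log n/n)^{\alpha/(2\alpha+d)}$ in all cases, and in particular if $\beta=0$.
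\end{enumerate}
In each part, $A$ is bounded over compact sets of parameters satisfying the stated condition.
\end{theorem}

\begin{proof}
We may take $n$ large. In each part we find, for every $r\le R$, an entry of the list whose gap is at most $ru$ with probability at least $1/2$, where $u$ is a constant multiple of the claimed rate. These entries come from independent runs, so Lemma~\ref{lem:tour}(ii) applies. The term $2^{-R}\le1/n$ in that lemma is negligible. The list has at most $2R^2$ entries, so the last term is $O(n^{-1/2}\log^4n)$, which is negligible in (ii) and (iii).

{\em Part (i).}
Take $j=\lceil\log_2A_0\rceil$, which does not depend on $n$. Theorem~\ref{thm:beam} applies to the run $(j,r)$, and $m_{j,r}\gtrsim n/r^2$. So we may take $u\asymp n^{-1/2}$. This run has position $p_r\le(j+r)^2$ in the list, so that $\sum_r2^{1-r}p_r^2\lesssim1$.

{\em Part (ii).}
Put $x=n/R$, and let $j$ be the smallest integer with $2^j\ge2A_0x^{D/(2+D)}$. For $n$ large we have $\sqrt R\le j<R$, and hence $1/R\le w_j\le2/R$. It follows that
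\[
x^{2/(2+D)}/r^2\lesssim m_{j,r}\le x^{2/(2+D)} .
\]
The upper bound gives $2^j\ge A_0m_{j,r}^{D/2}$, so Theorem~\ref{thm:beam} applies. The lower bound allows us to take $u\asymp x^{-1/(2+D)}$.

{\em Part (iii).}
Consider Algorithm~\ref{alg:hist} at a fixed depth $k$. Let $t=b^{K-k}$, $Z_Q=\bar Y_Q-(f^*-g(Q))$ and $\lambda=\sqrt{3\log(8K)/t}$. Each $Z_Q$ is centered and sub-Gaussian with variance proxy $5/(4t)$, so $\P(Z_Q>\lambda)$ and $\P(Z_Q<-\lambda)$ are at most $1/(8K)$. By Markov's inequality and a union bound, with probability at least $3/4$,
\[
\#\{Q \text{ of depth } k: Z_Q>\lambda\}<b^k/K\qquad\text{and}\qquad Z_{Q_k^*}\ge-\lambda .
\]
On this event, $\cS_k$ contains a cell with gap at most $\gamma_k+2\lambda$. This is clear if $Q_k^*\in\cS_k$. If not, every $Q\in\cS_k$ has $\bar Y_Q\ge\bar Y_{Q_k^*}\ge f^*-\gamma_k-\lambda$, and at least one of them has $Z_Q\le\lambda$, because $|\cS_k|\ge b^k/K$.

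By Lemma~\ref{lem:tour}(i) and Markov's inequality, with overall probability at least $1/2$,
\[
g(z_k)\le3\big(\gamma_k+2\lambda+6/\sqrt t\big)\lesssim2^{-k\alpha}+\sqrt{b^k\log\log N/N}.
\]
Choose $k$ with $b^k\asymp(N/\log\log N)^{d/(2\alpha+d)}$, which lies between $1$ and $K$ for $N$ large. The bound becomes $(\log\log N/N)^{\alpha/(2\alpha+d)}$. For $N=N_r$, this is at most a constant multiple of $r(\log\log n/n)^{\alpha/(2\alpha+d)}$.
\end{proof}

\subsection{Information bounds}

Part (i) of Theorem~\ref{thm:main} is optimal by Theorem~\ref{thm:known_lower}. We now show that parts (ii) and (iii) are optimal when $\alpha$ ranges over an interval, however short. Such a range is needed, because the logarithm can be avoided at any one prescribed $\alpha$ by giving half of the budget to the procedure of Corollary~\ref{cor:known}.

\begin{theorem}
\label{thm:log}
Let $\beta>0$, $L\ge2^{d+\beta+1}$ and $0<\alpha_1<\alpha_2<d/\beta$. There is $A>0$, depending on these constants and on $d$, such that for $n$ large every procedure satisfies
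\[
\sup_{\alpha\in[\alpha_1,\alpha_2]}\ \sup_{f\in\cF(\alpha,\beta,L)}\ \frac{\risk_n(f)}{(\log n/n)^{1/(2+d/\alpha-\beta)}}\ge\frac1A .
\]
\end{theorem}

\begin{proof}
Let $\psi(\alpha)$ denote the denominator, and let $\eta\in(0,1)$ be a constant to be chosen. For $j\ge1$, put $\Delta_j=2^{-j\theta}/2$. The cubes $S(\Delta_j)=[2^{-j-1},2^{-j})^d$ are pairwise disjoint.

As $\alpha$ runs over $[\alpha_1,\alpha_2]$, the continuous function $\log(\eta\psi(\alpha))$ covers an interval of length of order $\log n$. Hence there is $c_1>0$, not depending on $\eta$, such that for $n$ large at least $c_1\log n$ indices $j$ satisfy $\Delta_j=\eta\psi(\alpha)$ for some $\alpha\in[\alpha_1,\alpha_2]$. For one of these indices, the expected number $\nu$ of queries in $S(\Delta_j)$ under $f_0$ is at most $n/(c_1\log n)$. With the corresponding values of $\alpha$ and $D$,
\[
\nu\,\Delta_j^{2+D}\le\eta^{2+D}/c_1\le\eta^2/c_1 .
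\]
Choose $\eta$ so that the right-hand side is at most $1/A_1$ for all $\alpha\in[\alpha_1,\alpha_2]$. Lemma~\ref{lem:lower} then provides $f\in\cF(\alpha,\beta,L)$ with $\risk_n(f)\ge\eta\psi(\alpha)/2$.
\end{proof}

That proof hides the peaks for different values of $\alpha$ in disjoint regions. When $\beta=0$ they all lie in the same region, and one query can be informative at every scale. The obstruction is then of another kind. A procedure can sample only a small part of the domain at a density well above the average. Before it does so at a given location, it has too little information to tell pure noise from a peak of unknown scale.

\begin{theorem}
\label{thm:loglog}
Let $L\ge1$ and $0<\alpha_1<\alpha_2$. There is $A>0$, depending on $\alpha_1,\alpha_2,d$, such that for $n$ large every procedure satisfies
\[
\sup_{\alpha\in[\alpha_1,\alpha_2]}\ \sup_{f\in\cF(\alpha,0,L)}\ \frac{\risk_n(f)}{(\log\log n/n)^{\alpha/(2\alpha+d)}}\ge\frac1A .
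\]
\end{theorem}

\begin{proof}
{\em The alternatives.}
Let $\ell=\log\log n$. Let $\cK$ be the set of integers $k$ for which the equation
\[
2^{(k+1)(2\alpha+d)}=48\,bn/\ell
\]
has a solution $\alpha=\alpha(k)$ in $[\alpha_1,\alpha_2]$. Both $J:=|\cK|$ and $\min\cK$ are of order $\log n$. Put $\Delta_k=2^{-(k+1)\alpha(k)}$, so that
\begin{equation}
\label{height}
\Delta_k^2=\frac{\ell\,b^k}{48\,n}\qquad\text{and}\qquad\Delta_k=\Big(\frac{\ell}{48\,bn}\Big)^{\alpha(k)/(2\alpha(k)+d)}.
\end{equation}
For $x\in\cX$, let $Q_k(x)$ be the cell of depth $k$ containing $x$, let $z_k(x)$ be its center, and define
\[
\phi_{k,x}(y):=\big(\Delta_k-\|y-z_k(x)\|^{\alpha(k)}\big)_+ .
\]
This function vanishes outside $Q_k(x)$ and has maximum $\Delta_k$. For $n$ large, $\frac12+\phi_{k,x}\in\cF(\alpha(k),0,L)$. Write $\P_{k,x}$ for the law of the experiment under $\frac12+\phi_{k,x}$, and $\P_0$ for its law under the constant function $\frac12$. By \eqref{height}, it suffices to find $k\in\cK$ and $x$ such that $\P_{k,x}(\hat x\in Q_k(x))\le1/2$, since the risk there is at least $\Delta_k/2$.

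{\em Dense sampling is rare.}
Extend the procedure by having it query $\hat x$ another $n$ times, for a total of $2n$ queries. Call a cell of depth $k\in\cK$ \emph{heavy} if it receives more than $24\,nb^{-k}$ of these queries. Let $E_x$ be the event that $x$ lies in a heavy cell. For $n$ large we have $b^k>24$ for all $k\in\cK$, so that
\begin{equation}
\label{incl}
\{\hat x\in Q_k(x)\}\subset E_x\qquad\text{for all } k\in\cK .
\end{equation}
The maximal heavy cells are disjoint, and the volume of each is less than its number of queries divided by $24n$. Their total volume is thus at most $1/12$. By Fubini's theorem,
\begin{equation}
\label{weak}
\int_\cX\P_0(E_x)\,{\rm d}x\le1/12 .
\end{equation}

{\em The stopped likelihood ratios.}
Fix $x$. Let $\tau+1$ be the first time at which, for some $k\in\cK$, the number of queries in $Q_k(x)$ exceeds $24\,nb^{-k}$. Set $\tau=2n$ if this never happens. Include the external randomness in the initial $\sigma$-field. Then $X_{t+1}$ is known at time $t$, so $\tau$ is a stopping time and $E_x=\{\tau<2n\}$ is determined at time $\tau$. For a bounded function $\phi$, let
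\[
\Lambda(\phi):=\exp\Big(\sum_{t\le\tau}\big[\phi(X_t)(Y_t-\tfrac12)-\tfrac12\phi(X_t)^2\big]\Big).
\]
This is the likelihood ratio of $\frac12+\phi$ against $\frac12$ at time $\tau$. In particular $\E_0\Lambda(\phi)=1$, and $\P_{k,x}(E_x)=\E_0[\Lambda(\phi_{k,x});E_x]$.

Take $k\le l$ in $\cK$. Up to time $\tau$, the cell $Q_l(x)$ has received at most $24\,nb^{-l}$ queries. By \eqref{height},
\[
\sum_{t\le\tau}\phi_{k,x}(X_t)\phi_{l,x}(X_t)\le24\,nb^{-l}\Delta_k\Delta_l=\tfrac12\,\ell\,b^{-(l-k)/2}.
\]
Since $\Lambda(\phi)\Lambda(\phi')=\Lambda(\phi+\phi')\exp(\sum_{t\le\tau}\phi(X_t)\phi'(X_t))$, we obtain
\[
\E_0\big[\Lambda(\phi_{k,x})\Lambda(\phi_{l,x})\big]\le\exp\big(\tfrac12\,\ell\,b^{-(l-k)/2}\big).
\]
The right-hand side is at most $e^{1/2}$ when $l-k\ge2\log_b\ell$, and is always at most $\sqrt{\log n}$. The average $\bar\Lambda_x:=J^{-1}\sum_{k\in\cK}\Lambda(\phi_{k,x})$ therefore satisfies, for $n$ large,
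\[
\E_0\bar\Lambda_x^2\le e^{1/2}+\frac{(4\log_b\ell+1)\sqrt{\log n}}{J}\le3 .
\]

{\em Conclusion.}
By \eqref{incl}, the Cauchy--Schwarz inequality and \eqref{weak},
\[
\int_\cX\frac1J\sum_{k\in\cK}\P_{k,x}\big(\hat x\in Q_k(x)\big)\,{\rm d}x
\le\int_\cX\E_0[\bar\Lambda_x;E_x]\,{\rm d}x
\le\Big(3\int_\cX\P_0(E_x)\,{\rm d}x\Big)^{1/2}\le\frac12 .
\]
Hence some pair $(k,x)$ has the required property.
\end{proof}

Theorems~\ref{thm:known_lower}--\ref{thm:loglog} establish the last column of Table~\ref{tab}. The cost-free adaptation found by \cite{aqz} for the mode of a density thus persists in sequential optimization when $D=0$, which includes their setting, and fails when $D>0$.

\appendix

\section{Tournaments}
\label{sec:tour}

\begin{proof}[Proof of Lemma~\ref{lem:tour}]
Consider a duel of length $t\ge1$, and let $Z$ be the difference between the errors of the two averages. The worse contestant can win only if the two gaps differ by at most $|Z|$. The expected gap of the winner therefore exceeds the smaller gap by at most $\E|Z|\le\sqrt{5/(2t)}\le2/\sqrt t$.

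(i) If round $s$ takes place, it has $\lceil|\cA|2^{1-s}\rceil\le|\cA|2^{2-s}$ contestants. The total cost is at most $4|\cA|t\sum_ss^32^{-s}=104|\cA|t$. Follow the path in the bracket from the best contestant to the final. In round $s$, the expected gap of the contestant on that path increases by at most $2/\sqrt{ts^3}$. These increases sum to less than $6/\sqrt t$.

(ii) The cost is at most $2\sum_pn/(8p^2)\le n/2$. In the duel with $z_p$, the expected excess over the smaller gap is at most $8p/\sqrt n$. Indeed, either the length is at least $n/(16p^2)$, or it is zero, in which case $8p/\sqrt n>1$ and gaps are at most $1$. So, given the list, the expected gap of the final holder is at most $g(z_p)+8p^2/\sqrt n$ for every $p$. Apply this with $p=p_r$, where $r$ is the first index such that $g(z_{p_r})\le ru$. That index equals a given $r$ with probability at most $2^{1-r}$, and it fails to exist with probability at most $2^{-R}$. The bound follows since $\sum_rr2^{1-r}=4$.
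\end{proof}

\section{Other smoothness conditions}
\label{sec:ext}

\paragraph{General partitions.}
\cite{poo} work on an arbitrary set with nested partitions, in which each cell has $b$ children. For some $\rho\in(0,1)$, they assume that $g\le L\rho^k$ on $Q_k^*$, and that at most $C\rho^{-Dk}$ cells of depth $k$ contain a point with gap at most $2L\rho^k$. Since there are only $b^k$ cells, we may assume that $\beta:=\log b/\log(1/\rho)-D$ is nonnegative.

Fix a point in each cell of depth $n$. Replace ``a uniform point of $Q$'' throughout by the point of a uniformly chosen descendant of $Q$ of depth $n$. Then $g(Q)$ is still the average of the gaps of the children of $Q$, and \eqref{c1} holds with $\rho$ in place of $2^{-\alpha}$.

The bound \eqref{c2} is used only for $\eps\ge\gamma_k$, and in that range it holds with a larger constant. This is trivial when $\eps\ge\min(1,2L)$. Otherwise, let $h\le k$ be the largest depth with $2L\rho^h\ge\eps$, so that $\rho^h\lesssim\eps$. A cell of depth $k$ with gap at most $\eps$ descends from one of at most $C\rho^{-Dh}$ cells of depth $h$. The number of such cells is thus at most $Cb^{k-h}\rho^{-Dh}=Cb^k\rho^{\beta h}\lesssim b^k\eps^\beta$.

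Our upper bounds use nothing else about $f$ or the cells. Theorem~\ref{thm:main} therefore holds under the assumptions behind \eqref{poo}, with $d/\alpha$ read as $\log b/\log(1/\rho)$. Conversely, the functions in our lower bounds satisfy these assumptions for the dyadic partition, with $\rho=2^{-\alpha}$. This follows from \eqref{two} when $\beta>0$, and is immediate when $\beta=0$.

\paragraph{Higher-order smoothness.}
Let $\mathcal H(\alpha,L)$ be the class of functions $\cX\to[0,1]$ whose partial derivatives of order $p=\lceil\alpha\rceil-1$ are H\"older with exponent $\alpha-p$ and constant $L$. For large $\alpha$, such functions need not satisfy \eqref{smooth}, but the price of adaptation is the same.

\begin{proposition}
Let $0<\alpha_1<\alpha_2$. There is a procedure, depending only on $n$, $d$ and $\alpha_2$, whose risk over $\mathcal H(\alpha,L)$ is $O((\log\log n/n)^{\alpha/(2\alpha+d)})$ uniformly in $\alpha\in[\alpha_1,\alpha_2]$. Moreover, Theorem~\ref{thm:loglog} holds with $\mathcal H(\alpha,L)$ in place of $\cF(\alpha,0,L)$.
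\end{proposition}

\begin{proof}
We modify Algorithm~\ref{alg:hist}. On each cell $Q$ of depth $k$, take a basis of the polynomials of degree less than $\alpha_2$ that is orthonormal for the uniform distribution on $Q$. Estimate the coefficient of $f$ on a basis function $\varphi$ by the average of $Y_i\varphi(X_i)$ over the $t=b^{K-k}$ initial queries in $Q$. Let $\hat f_Q$ be the resulting polynomial.

These estimates are unbiased, and by scaling the basis functions are bounded uniformly in $Q$. Comparing $f$ with a Taylor polynomial, we get
\[
\sup_Q|\hat f_Q-f|\le A2^{-k\alpha}+Z_Q,\qquad\text{where }\ \P(Z_Q>v/\sqrt t)\le Ae^{-v^2/A}\ \text{ for all } v>0.
\]
Let $x_Q$ maximize $\hat f_Q$ over the closure of $Q$. Rank the cells by $\hat f_Q(x_Q)$, and run the knockout on the points $x_Q$ with $Q\in\cS_k$.

Take $\lambda\asymp\sqrt{\log(8K)/t}$ such that $\P(Z_Q>\lambda)\le1/(8K)$. With probability at least $3/4$, fewer than $b^k/K$ cells have $Z_Q>\lambda$, and $Q_k^*$ is not one of them. On this event, some $Q\in\cS_k$ has $Z_Q\le\lambda$ and a score at least that of $Q_k^*$. For that cell, $g(x_Q)\le2(A2^{-k\alpha}+\lambda)$. The rest of the proof of Theorem~\ref{thm:main}(iii) is unchanged.

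For the lower bound, fix a smooth function $\chi$ supported in $(-1,1)^d$ with $0\le\chi\le\chi(0)=1$. In the proof of Theorem~\ref{thm:loglog}, take $\phi_{k,x}(y)=c_2\Delta_k\,\chi(2^{k+1}(y-z_k(x)))$. If the constant $c_2\in(0,1]$ is small enough, then $\frac12+\phi_{k,x}\in\mathcal H(\alpha(k),L)$. The bound on the probability of locating the cell uses only that $0\le\phi_{k,x}\le\Delta_k$ and that $\phi_{k,x}$ vanishes outside $Q_k(x)$. The risk is thus at least $c_2\Delta_k/2$ for some pair $(k,x)$.
\end{proof}

\end{document}
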